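# Two-sided variational bounds for three repulsively interacting fermions in a one-dimensional harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two identical fermions and a third particle in a one-dimensional harmonic trap, with contact repulsion of arbitrary strength $g$. The known interpolations between $g=0$ and $1/g=0$ have been validated by comparison with numerical data. We construct an interpolation whose error can be proved. Only the values of the wave function at contact are approximated, and every level is enclosed between a lower and an upper bound, for any mass ratio. With $n$ explicit contact functions the bounds differ by at most $Ce^{-c\sqrt n}$, with constants independent of $g$. For equal masses we derive an algebraic formula that gives the ground-state energy within $5\times10^{-4}\hbar\omega$, and the first excited energy within $10^{-4}\hbar\omega$, at every repulsive coupling.

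## I. Introduction

A few fermionic atoms can be held in a one-dimensional trap while their repulsion is tuned from zero to infinity [1]. The two-body problem is solved [2], and larger systems are understood near $g=0$ and $1/g=0$ [3]. At intermediate coupling no exact solution is known even for three particles.

For this 2+1 system, Loft, Dehkharghani, Mehta, Volosniev and Zinner [4] proposed a trial function that factorizes in polar coordinates and is exact in both limits. Andersen *et al.* [5] instead superposed the two limiting states. They also gave a more accurate modified energy formula, which has both limiting slopes right but is not variational and has no associated wave function. Lindgren, Barfknecht and Zinner [6] extended the superposition to many limiting states, and pair-correlated trial functions have also been used [7].

Numerical energies come from equations for the contact amplitude [8] or from basis expansions. The known convergence rates of the latter are algebraic: $n_b^{-1/2}$ with $n_b$ oscillator orbitals, and $n_b^{-3}$ with $n_b$ plane waves in the transcorrelated method [9]. To our knowledge, none of these approaches has a proved error bound that covers all couplings.

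Here we obtain such bounds. The enclosure applies the classical method of intermediate problems [10]. The new results are its convergence rate, which is faster than any power and uniform in $g$, and a closed formula with a proved error.

Sections II and III describe the system and its solvable limits. Section IV contains the construction and the results. Section V discusses unequal masses, and Section VI concludes. The longer proofs are in three appendices.

## II. The system

### A. Hamiltonian and coordinates

The fermions have mass $m$, the third particle has mass $M$, and $\hbar=\omega=1$. We remove the center of mass, whose energy is omitted throughout, and use mass-scaled Jacobi coordinates in polar form $(\rho,\phi)$ [4,11]. The trap gives $H_0=\frac12(-\nabla^2+\rho^2)$. The interaction is a delta potential of strength $\lambda$ on the rays $\phi=\pm\theta,\ \pi\pm\theta$, where

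$$\lambda=g\sqrt{\frac{mM}{m+M}},\qquad \tan\theta=(1+2m/M)^{-1/2}.$$

For equal masses we take $m=M=1$, so that $\lambda=g/\sqrt2$ and $\theta=\pi/6$.

### B. Symmetry sectors

By symmetry it is enough to work on the quadrant $0<\phi<\pi/2$. The Pauli principle gives a Dirichlet condition at $\phi=\pi/2$. At $\phi=0$ the condition is Neumann for odd parity and Dirichlet for even parity. We fix one parity.

We call $(T\psi)(\rho)=\psi(\rho,\theta)$ the *contact function* of $\psi$. The scalar product on the quadrant is $\langle\cdot,\cdot\rangle$, and the one on the ray, with measure $d\rho$, is $(\cdot,\cdot)$. The Hamiltonian $H$ is defined by the form

$$q_\lambda[\psi]=\tfrac12\|\nabla\psi\|^2+\tfrac12\|\rho\psi\|^2+\lambda\|T\psi\|^2\tag{1}$$

on the form domain $Q$ of $H_0$. Its levels are $E_1\le E_2\le\dots$. Since $\psi$ vanishes at $\phi=\pi/2$, integration over the angle gives

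$$\|\psi/\rho\|\le\|\nabla\psi\|,\qquad\|T\psi\|^2\le2\|\psi\|\,\|\nabla\psi\|.\tag{2}$$

## III. The solvable limits

In both limits the energies are $2\nu+\mu+1$, with $\nu=0,1,\dots$, and the radial functions are

$$R_{\nu\mu}=\sqrt{\frac{2\,\nu!}{\Gamma(\nu+\mu+1)}}\;L_\nu^{(\mu)}(\rho^2)\,u_\mu(\rho),\qquad u_s(\rho)=\rho^se^{-\rho^2/2}.$$

### A. Free states

At $g=0$ the angular function is proportional to $\sin\mu(\pi/2-\phi)$, with $\mu=\mu_0,\mu_0+2,\dots$. Here $\mu_0=1$ for odd parity and $\mu_0=2$ for even parity.

### B. Hard-core states

At $1/g=0$ the form domain is $Q_\infty=\ker T$. We choose eigenstates $\chi$ that live on a single wedge, of opening $\theta_\chi=\theta$ or $\pi/2-\theta$. Their angular function is $\sqrt{2/\theta_\chi}\,\sin\mu|\phi-\theta|$. The exponents are $\mu=j\pi/\theta_\chi$ with $j=1,2,\dots$, except that $j$ becomes $j-\frac12$ on the wedge $\phi<\theta$ for odd parity. Integration by parts gives, for $\psi\in Q$,

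$$q_0(\chi,\psi)=E_\chi\langle\chi,\psi\rangle-(w_\chi,T\psi),\qquad w_\chi=\frac{\mu R_{\nu\mu}}{\rho\sqrt{2\theta_\chi}}.\tag{3}$$

### C. The factorized ansatz

The $\nu=0$ ansatz of Ref. [4] is $\Psi_s=u_s(\rho)f_s(\phi)$. The function $f_s$ is continuous, solves $f_s''=-s^2f_s$ on each wedge, obeys the boundary conditions, and has $f_s(\theta)=1$. If $\Lambda_s$ is the jump of $f_s'$ at $\theta$, then

$$q_0(\Psi_s,\psi)=(s+1)\langle\Psi_s,\psi\rangle-\tfrac12\Lambda_s\,(u_{s-1},T\psi).\tag{4}$$

The overlap of $f_s$ with a hard-core angular function is $\mu\sqrt{2/\theta_\chi}/(\mu^2-s^2)$. The radial overlaps are

$$\int_0^\infty u_sR_{\nu\mu}\,\rho\,d\rho=\frac{\Gamma\!\left(\frac{s+\mu}2+1\right)\left(\frac{\mu-s}2\right)_\nu}{\sqrt{2\,\nu!\,\Gamma(\nu+\mu+1)}},\tag{5}$$

where $(a)_\nu$ is the rising factorial.

## IV. Two-sided interpolation

### A. Construction

Let $U$ be the span of finitely many $u_s$ with $s\ge1$, and let $P$ be the orthogonal projection onto $U$. We keep the true repulsion on $U$. On its complement we either switch the repulsion off or make it infinite:

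- $H^-$ has the form $q_0[\psi]+\lambda\|PT\psi\|^2$ on $Q$.
- $H^+$ has the form $q_\lambda$ on $Q_U=\{\psi\in Q:T\psi\in U\}$.

The min–max principle gives

$$E_k^-\le E_k\le E_k^+\qquad\text{for all }k.\tag{6}$$

Any Rayleigh–Ritz calculation whose contact functions lie in $U$ gives a $k$-th level no lower than $E_k^+$. This applies to the relative-motion trial functions of Refs. [4–6], once $U$ contains their contact functions.

### B. Matrix elements

Both problems reduce to matrices of size $\dim U$. For $H^-$ we need $K(E)=T(H_0-E)^{-1}T^*$, with elements

$$(u_a,K(E)u_b)=\sum_{\psi\ \rm free}\frac{(u_a,T\psi)(T\psi,u_b)}{E_\psi-E}.$$

To find the numerators, take Mehler's kernel together with its three mirror images, expand in $\rho\rho'$ and integrate. This gives

$$\sum_\psi z^{E_\psi}(u_a,T\psi)(T\psi,u_b)=\frac{z(1-z^2)^{\frac{a+b}2}}{2\pi}\sum_j\left[1-(-\cos2\theta)^j\right]\Gamma\!\left(\tfrac{a+j+1}2\right)\Gamma\!\left(\tfrac{b+j+1}2\right)\frac{(2z)^j}{j!},\tag{7}$$

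where $j=\mu_0,\mu_0+2,\dots$.

For $H^+$, extend a contact function $v$ to $\Phi_v=v(\rho)f_{\mu_0}(\phi)$. Every element of $Q_U$ is the sum of some $\Phi_v$ and a function in $Q_\infty$. Eliminating the latter gives the wave function and the reduced form

$$\psi^+=\Phi_v-\sum_\chi\frac{r_\chi\,\chi}{E_\chi-E},\qquad(v,A(E)v)=q_0[\Phi_v]-E\|\Phi_v\|^2-\sum_\chi\frac{|r_\chi|^2}{E_\chi-E},\tag{8}$$

where $r_\chi=\langle\chi,(H_0-E)\Phi_v\rangle$. These coefficients follow from (5), because

$$H_0\Phi_{u_a}=\left[(a+1)u_a+\tfrac12(\mu_0^2-a^2)u_{a-2}\right]f_{\mu_0}.$$

Let $E$ lie outside both limiting spectra. Let $n_0(E)$ and $n_\infty(E)$ count the free and hard-core levels below it. Then

$$\#\{E_k^-<E\}=n_0(E)-n_{\le0}\big(\lambda^{-1}+K(E)\big),\qquad\#\{E_k^+<E\}=n_\infty(E)+n_{<0}\big(\lambda+A(E)\big).\tag{9}$$

Here $n_{\le0}$ and $n_{<0}$ count the nonpositive and negative eigenvalues of forms on $U$. The second identity is the Schur complement formula. The first follows by comparing the two Schur complements of

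$$\begin{pmatrix}H_0-E&T^*P\\PT&-1/\lambda\end{pmatrix}.$$

### C. Convergence

We take the contact functions of the factorized ansatz on a grid of exponents,

$$U_\ell=\operatorname{span}\{u_s:\ s=1,\ 1+1/\ell,\ 1+2/\ell,\dots,\ell\},\qquad n=\dim U_\ell=\ell^2-\ell+1.$$

**Result 1.** *Fix $k$ and a compact range of mass ratios in $(0,\infty)$. There are positive constants $C,c,E_*$, independent of $g\in(0,\infty)$ and of $\ell$, with the following properties.*

*(a) If $U\supseteq U_\ell$, then $E_k^+-E_k^-\le Ce^{-c\ell}$.*

*(b) If in addition $E_k$ is at distance $d>0$ from the other levels of its parity, the normalized states obey $\|\psi_k^+-\psi_k\|\le Ce^{-c\ell}/d$ for a suitable choice of sign.*

*(c) If $U$ contains $T\psi$ and $w_\chi$ for all free and hard-core states of energy at most $E_*$, then $E_k^+-E_k^-$ is $O(g^2)$ as $g\to0$ and $O(g^{-2})$ as $g\to\infty$.*

The proof is in Appendices A and B. By (c), both bounds have the exact slopes in both limits. By (b), the spin-resolved densities also converge, since their $L^1$ error per particle is at most $2\|\psi_k^+-\psi_k\|$.

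### D. A closed formula for the two lowest states

For equal masses, two contact functions already give narrow bounds. Let $E$ be the lowest level of either parity. It rises from $E_0=\mu_0+1$ at $g=0$ to $4$ at $1/g=0$. Put

$$\delta=E-E_0,\qquad\varepsilon=4-E,\qquad S=p+s_1\varepsilon-s_2\varepsilon^2,\qquad p=\frac{243}{128\pi},$$

with the following parameters.

| State | $x$ | $s_1$ | $s_2$ | $\eta$ |
|---|---|---|---|---|
| Ground (odd) | $3g/(2\sqrt{2\pi})$ | 0.0331 | 0.0029 | $1.3\times10^{-3}$ |
| First excited (even) | $9g/(8\sqrt{2\pi})$ | 0.0665 | 0.015 | $2.7\times10^{-4}$ |

**Result 2.** *For every $g>0$ the exact energy satisfies*

$$\left|x-\delta-\frac{\delta^2S}{\varepsilon}\right|\le\frac{\eta\,\delta}{\varepsilon}.\tag{10}$$

*The equation*

$$x=\delta+\delta^2S/\varepsilon\tag{11}$$

*has exactly one solution in $(E_0,4)$. It differs from the exact energy by less than $5\times10^{-4}$ for the ground state and $10^{-4}$ for the first excited state. For $U=\operatorname{span}\{u_1,u_2\}$, the normalized states (8) have squared overlaps with the exact ones of at least $0.997$ and $0.9998$, respectively.*

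The proof is in Appendix C. At large $g$, Eq. (11) gives $\varepsilon\simeq81/(8\sqrt{2\pi}g)$ and $\varepsilon\simeq27/(8\sqrt{2\pi}g)$, the known slopes [3]. Replacing $S$ by the constant $p$ gives the modified formula of Ref. [5].

The next table compares the methods halfway between the limits. Its last three columns are evaluations of the published formulas.

| State | $g$ | Result 2 | Factorized [4] | Interpolatory [5] | Modified [5] |
|---|---|---|---|---|---|
| Ground | 2.7314 | $3.0000\pm0.0005$ | 3.055 | 3.046 | 3.011 |
| First excited | 1.82014 | $3.5000\pm0.0001$ | 3.516 | 3.505 | 3.505 |

At these couplings our proved error is more than 100 times smaller than the actual error of the single factorized function. It is about 20 and 50 times smaller than that of the modified formula.

## V. Unequal masses

Reference [4] treats unequal masses at finite $g$ through a schematic model. It finds that at $1/g=0$ the ground state changes abruptly as $M$ passes through $m$.

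Equations (6)–(9) apply to the actual Hamiltonian at every mass ratio. The masses enter only through $\lambda$ and $\theta$, and the space $U_\ell$ does not depend on them. The constants in Result 1(a) can be chosen once for an interval of mass ratios containing $1$. The energy estimate therefore holds throughout the crossover $M\to m$, $g\to\infty$, however the two limits are taken. It requires no gap between levels.

## VI. Conclusion

We enclosed every level of the repulsive 2+1 system between two bounds that approach each other like $e^{-c\sqrt n}$, uniformly in the coupling. For the two lowest equal-mass states, Eq. (11) gives the whole energy curve with a proved error.

The constants in Result 1 may depend on the level, and we have not evaluated them. This does not affect the use of (6), whose width is itself an error bound. The rate counts contact functions, while each matrix element is an explicit infinite series. A comparable rate for four or more particles remains open.

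## Appendix A: From contact functions to energies

Let $G_0,G^-,G,G^+,G_\infty$ be the inverses of $H_0,H^-,H,H^+$ and the hard-core Hamiltonian. They decrease in this order and have norm at most $1$. We use two identities:

$$\langle f,(G-G^+)f\rangle=\min_{\xi\in Q_U}q_\lambda[Gf-\xi],\tag{A1}$$

$$\langle f,(G^--G)f\rangle=\min_{v\in U}\big(w-v,[\lambda^{-1}+K(0)](w-v)\big),\qquad w=\lambda TGf.\tag{A2}$$

The first holds because $G^+f$ is the $q_\lambda$-orthogonal projection of $Gf$ onto $Q_U$. For the second, write $G=G_0-G_0T^*[\lambda^{-1}+K(0)]^{-1}TG_0$. The same formula gives $G^-$ when the bracket is compressed to $U$ before inversion. Completing the square gives (A2).

**Comparison of eigenvalues.** Let $G_1\le G_2$ be two of these five operators, let $B=G_2-G_1$, and let $\gamma_k$ denote the $k$-th largest eigenvalue. Let $\Pi_i$ project onto the leading $J'\ge J$ eigenvectors of $G_i$. We claim that, for a suitable $J\ge k$ depending only on $k$ and the mass range,

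$$\gamma_k(G_2)-\gamma_k(G_1)\le\min\{\|\Pi_2B\Pi_2\|,\ 2\|\Pi_1B\Pi_1\|\}.\tag{A3}$$

The first bound is the min–max principle. For the second, $B\ge0$ and $G_1+2B\le2G_0$ give

$$G_2\le\Pi_1(G_1+2B)\Pi_1+2\Pi_1^\perp G_0\Pi_1^\perp.$$

It is therefore enough to have $2\|\Pi_1^\perp G_0\Pi_1^\perp\|\le\gamma_k(G_\infty)$.

Approximate $G_0$ in norm by a finite-rank operator with range in $Q_\infty$. To do so, truncate its spectral sum and multiply each eigenfunction by $\min(1,|\phi-\theta|/a)$ with $a$ small. This is uniform in $\theta$. For $\xi\in Q_\infty$ we have $\|\Pi_1^\perp\xi\|^2\le\gamma_{J+1}(G_0)\,q_0[\xi]$, which tends to zero as $J\to\infty$, independently of $\lambda$ and $U$. This proves (A3). We take $E_*$ to be an upper bound for the $J$-th hard-core level over the mass range.

**Parts (a) and (b).** Appendix B shows that (A1) and (A2) are at most $Ce^{-c\ell}$ when $f$ is a normalized eigenstate of $H$ with energy at most $E_*$. Apply (A3) to the pairs $(G^+,G)$ and $(G,G^-)$, using the projector of $G$ in both cases. Bounding each norm by the trace proves (a).

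Also, $\|(G^+-E_k^{-1})\psi_k\|^2\le\langle\psi_k,(G-G^+)\psi_k\rangle\le Ce^{-c\ell}$. By (a), the other eigenvalues of $G^+$ are at least a constant times $d$ away from $E_k^{-1}$, unless $d$ is so small that (b) is trivial. The spectral theorem gives (b), after reducing $c$.

**Part (c).** Take $B=G^--G^+$. Let $f$ be a free state of energy at most $E_*$, so that $G_0f\in Q_U$. Using $G_0f$ as a trial function gives

$$\langle f,G^+f\rangle\ge\langle f,G_0f\rangle-\lambda\|TG_0f\|^2.$$

The right side equals $\langle f,G^-f\rangle+O(\lambda^2)$. Thus $\|B^{1/2}f\|=O(\lambda)$. Since $\|G^--G_0\|=O(\lambda)$, the projector $\Pi_2$ is within $O(\lambda)$ of the projector onto these free states. Equation (A3) gives the weak-coupling claim.

Now let $f$ be a hard-core state of energy at most $E_*$, and let $w=w_f/E_f\in U$. By (3), for every $\xi\in Q$,

$$2\langle f,G_\infty f+\xi\rangle-q_0[G_\infty f+\xi]=\langle f,G_\infty f\rangle+2(w,T\xi)-q_0[\xi].$$

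Subtract $\lambda\|PT\xi\|^2$. Maximizing over $\xi$ shows that $\langle f,(G^--G_\infty)f\rangle\le\|w\|^2/\lambda$. The choice $\xi=\Phi_w/\lambda$ shows that $\langle f,(G^+-G_\infty)f\rangle\ge\|w\|^2/\lambda-O(\lambda^{-2})$. Thus $\|B^{1/2}f\|=O(1/\lambda)$.

The $q_0$-orthogonal complement of $Q_\infty$ in $Q_U$ is finite-dimensional, and $q_\lambda$ grows like $\lambda$ on it. Hence $\|G^+-G_\infty\|=O(1/\lambda)$. The argument ends as before, now with $\Pi_1$.

## Appendix B: Approximation of the contact function

Let $\psi$ be a normalized eigenstate of $H$ with $E\le E_*$. Put $u=T\psi$ and $h=(1+\lambda)u$. Constants depend only on $E_*$ and the mass range. We may assume that $\ell$ is large.

**Analyticity.** We use complex dilations [12]. For real $\alpha$, let $\psi_\alpha(\mathbf r)=e^\alpha\psi(e^\alpha\mathbf r)$. Then $H_\alpha\psi_\alpha=E\psi_\alpha$, where $H_\alpha$ has the three terms of (1) multiplied by $e^{-2\alpha}$, $e^{2\alpha}$ and $e^{-\alpha}$.

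Give $Q$ the norm $q_\lambda^{1/2}$. For complex $|\alpha|\le\frac12$ the form of $H_\alpha$ is bounded and coercive, uniformly in $\lambda$. Hence $H_\alpha^{-1}:Q^*\to Q$ is analytic and uniformly bounded. The generator $D=\rho\partial_\rho+1$ is uniformly bounded from $Q$ to $Q^*$. Differentiating $\psi_\alpha=EH_\alpha^{-1}\psi_\alpha$ gives

$$\partial_\alpha\psi_\alpha=E\left[(\partial_\alpha H_\alpha^{-1})+H_\alpha^{-1}D\right]\psi_\alpha.$$

This is a linear equation in $Q$ with bounded analytic coefficients. So $\psi_\alpha$ extends analytically to the disc, with $q_\lambda[\psi_\alpha]\le C$.

Let $v$ be smooth and compactly supported in $(0,\infty)$. Testing the eigenvalue equation against $\Phi_v$, and using (2), gives

$$(1+\lambda)\,|(v,T\psi_\alpha)|\le Cq_0[\Phi_v]^{1/2}.$$

In the variable $\tau=\ln\rho$, dilation translates the function $\rho h$, and

$$q_0[\Phi_v]\le C\int\left(|\partial_\tau v|^2+(1+\rho^4)|v|^2\right)d\tau.\tag{B1}$$

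Cauchy's estimate therefore bounds $\partial_\tau^j(\rho h)$ in $H^{-1}$ of a unit interval by $C2^jj!\,(1+\rho^2)$. Combining the bounds for $j$ and $j+2$ gives the pointwise estimate

$$|\partial_\tau^j(\rho h)|\le C\,3^jj!\,(1+\rho^2).\tag{B2}$$

**Tails.** We use Agmon's identity [13], $q_\lambda[V\psi]=E\|V\psi\|^2+\frac12\|\psi\nabla V\|^2$, with $V=\min(V_0,\rho^{-1/4}e^{\rho^2/8})$.

Since $|\nabla V|^2\le V^2(\rho^2+\rho^{-2})/16$, Eq. (2) bounds the last term by $q_\lambda[V\psi]/16$. Separating the region $\rho^2+\rho^{-2}\ge4E$ gives $E\|V\psi\|^2\le\frac12q_\lambda[V\psi]+C$. Hence $q_\lambda[V\psi]\le C$, and we may let $V_0\to\infty$. For $L\ge1$, the part outside the window $e^{-L}\le\rho\le\sqrt L$ then obeys

$$\int_{\rm out}\left[|\nabla\psi|^2+(\rho^2+\rho^{-2})|\psi|^2\right]+\lambda\int_{\rm out}|u|^2d\rho\le Ce^{-L/4}.\tag{B3}$$

**Polynomial approximation.** Root-exponential rates from a logarithmic change of variable are familiar in approximation theory [14]. Here we set $y=\rho^{1/\ell}=1+\cos\vartheta$ and $L=c_0\ell$, with $c_0\le\frac12$ chosen below. The window lies in a fixed compact part of $0<\vartheta<\pi$, where $|d\tau/d\vartheta|$ is comparable to $\ell$.

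Enlarge the window by $1/(2\ell)$ on each side in $\vartheta$. Convolve its indicator with $r$ normalized boxes of width $1/(r\ell)$. The resulting cutoff $\Theta$ equals one on the window and satisfies $|\partial_\vartheta^j\Theta|\le(2r\ell)^j$ for $j\le r$.

By (B2), $h/u_1$ is analytic within a distance $c/\ell$ of the support of $\Theta$, and bounded there by $e^{CL}$. Thus $F=\Theta h/u_1$ satisfies

$$|\partial_\vartheta^rF|\le e^{CL}(C_1r\ell)^r,$$

where $C$ and $C_1$ do not depend on $c_0$. Its $j$-th cosine coefficient is at most $2e^{CL}(C_1r\ell/j)^r$.

Truncate the cosine series at degree $\ell^2-\ell$, and choose $r=\lfloor(\ell-1)/(eC_1)\rfloor$. The result is a polynomial $\mathcal P(y)$. Since $|\partial_y\cos j\vartheta|\le j^2$,

$$\|F-\mathcal P\|_{C^1[0,2]}\le C\ell^6e^{CL-r}.$$

Fix $c_0$ so small that $CL\le r/2$. For $y>2$, that is $\rho>2^\ell$, both $\mathcal P$ and $\mathcal P'$ are at most $C\ell^6e^{CL}\rho^{2\ell}$. The Gaussian makes the contribution of this region smaller than any exponential in $\ell$. By (B1), the function $\tilde h=u_1\mathcal P(\rho^{1/\ell})\in U_\ell$ satisfies

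$$q_0[\Phi_b]\le Ce^{-c\ell},\qquad b=\Theta h-\tilde h.$$

By (2), $\|b\|^2$ and $(b,K(0)b)$ obey the same bound.

**The two errors.** Recall that $G\psi=\psi/E$. In (A1), take $E\xi=\Theta\psi-\Phi_b/(1+\lambda)$. Its contact function $\tilde h/(1+\lambda)$ lies in $U$. Since $|\partial_\tau\Theta|\le C\ell$, the error is at most $C\ell^2e^{-L/4}+Ce^{-c\ell}$.

In (A2), take $Ev=\lambda\tilde h/(1+\lambda)$, so that

$$E(w-v)=\frac{\lambda}{1+\lambda}\,b+b',\qquad b'=\lambda(1-\Theta)u.$$

The first term contributes at most $Ce^{-c\ell}$ for every $\lambda$. Equation (B3) bounds $\lambda^{-1}\|b'\|^2$. Finally, $(b',K(0)b')=\sup_\xi|(b',T\xi)|^2/q_0[\xi]$, and the eigenvalue equation gives

$$(b',T\xi)=E\langle\psi,(1-\Theta)\xi\rangle-q_0\big(\psi,(1-\Theta)\xi\big).$$

By (2) and (B3), the supremum is at most $C\ell^2e^{-L/4}$. This completes the proof of Result 1.

## Appendix C: The two lowest states

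Put $t=E-3$, so that $\varepsilon=1-t$. We have $E_0<E<4$, because neither limiting ground state is an eigenstate at finite $g>0$. Thus $-1<t<1$ for odd parity and $0<t<1$ for even parity. Decimals below are rounded values of the stated sums. The margins in the final inequalities exceed the rounding errors.

We use the contact functions

$$u=2\varepsilon\,u_1+\delta\,\tfrac{\sqrt\pi}2u_2\quad\text{(odd)},\qquad u=u_2\quad\text{(even)}.$$

Then $\lambda\|u\|^2=xN\|\Psi_{\mu_0}\|^2$, where $N=(3-t)^2+(\frac{3\pi}8-1)(1+t)^2$ for odd parity and $N=1$ for even parity.

### 1. Lower bound on $x$

Let $\Phi$ be obtained from $u$ by replacing each $u_s$ with $\Psi_s$. Write $\tilde q=q_0-E\langle\cdot,\cdot\rangle$. Since $q_\lambda-E\ge0$ on $Q_U$, any $\tilde q$-orthogonal family of functions $\zeta\in Q_\infty$ gives

$$\lambda\|u\|^2\ge-\tilde q[\Phi]+\sum_\zeta\frac{|\tilde q(\zeta,\Phi)|^2}{\tilde q[\zeta]}.$$

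We take the hard-core states with $\mu=3$ and $0\le\nu\le12$. For $\mu=3j$ with $2\le j\le9$, we take $u_4$ times each hard-core angular function.

For odd parity let $\Psi'=\frac{\sqrt\pi}2\Psi_2$. In units of $\|\Psi_1\|^2$,

$$\langle\Psi_1,\Psi'\rangle=\sqrt3,\qquad\|\Psi'\|^2=\tfrac{\sqrt3}2+\tfrac{5\pi}6,\qquad q_0[\Psi']=3\|\Psi'\|^2-\sqrt3.$$

Equations (4) and (5) now give

$$\frac{N(x-\delta)}{\delta^2}\ge l(t)+\sum W\,\frac{(1+\beta t)^2}{1-\gamma t}.\tag{C1}$$

Here $l=0$ for even parity, while for odd parity

$$l=5\sqrt3-4-\tfrac{3\pi}8+\left(4-\tfrac72\sqrt3+\tfrac{11\pi}{24}\right)t\ge3.4821-0.6223t.$$

With $a_\nu=(\frac12)_\nu/\nu!$, the terms of the sum are as follows.

| Term | $W$ | $\beta$ | $\gamma$ |
|---|---|---|---|
| Odd, $\mu=3$ | $\dfrac{243}{2\pi^2(2\nu+1)(\nu+1)_3}$ | $\dfrac{3\pi a_\nu}8-1$ | $\dfrac1{2\nu+1}$ |
| Odd, $\mu=3j$ | $\dfrac{675\,[2-(-1)^j]}{8\pi(\mu^2-1)^2}$ | $\dfrac{16-\mu^2}{5(\mu^2-4)}$ | $\dfrac8{\mu^2}$ |
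| Even, $\mu=3$ | $\dfrac{6p\,a_\nu^2}{(2\nu+1)(\nu+1)_3}$ | $0$ | $\dfrac1{2\nu+1}$ |
| Even, $\mu=3j$ | $\dfrac{108\,[2+(-1)^j]}{\pi^2(\mu^2-4)^2}$ | $0$ | $\dfrac8{\mu^2}$ |

Keep the term $\nu=0$ exactly. In the others use

$$\frac{(1+\beta t)^2}{1-\gamma t}=1+(2\beta+\gamma)t+\frac{(\beta+\gamma)^2t^2}{1-\gamma t},$$

and replace the last denominator by $1+\gamma$ for odd parity and by $1$ for even parity. These terms sum to at least

$$0.2798-0.1623t+0.0138t^2\quad\text{(odd)},\qquad0.05127+0.01204t+0.00308t^2\quad\text{(even)}.$$

Define $\hat S$ by $x=\delta+\delta^2\hat S/\varepsilon$. For even parity we obtain

$$\delta(S-\hat S)\le t(1-t)(0.00023+0.00296t-0.00308t^2)<2.4\times10^{-4}<\eta.$$

For odd parity we obtain $N\hat S\ge5.81365-3.81568t+0.86348t^2-0.0138t^3$. Hence

$$10^3N\left[\eta-\delta(S-\hat S)\right]\ge(2.16-1.28t)+t^2(5.89-9.48t+5.41t^2+3.42t^3).$$

The last bracket is positive on $[-1,1]$. For $t\ge0$ its quadratic part has negative discriminant, and for $t<0$ it exceeds $5.89$. This proves the lower half of (10).

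### 2. Upper bound on $x$

Only one free level lies below $E$. If $\|u\|^2/\lambda+(u,K(E)u)$ were negative, it would remain so slightly above $E$. Equation (9) would then give $E_1^->E$, contradicting (6). Therefore

$$\|u\|^2/\lambda+(u,K(E)u)\ge0.\tag{C2}$$

We will rewrite this as $N\delta/(\varepsilon x)\ge Z$. The upper half of (10) then follows from $ZY\ge N$, where $Y=\varepsilon+\delta S+\eta$.

*Even parity.* Let $F(s)=(1+2s)(1-s)^{-5/2}$. By (7), inequality (C2) reads

$$\frac1x\ge\frac1\delta-\sum_{k\ge1}\frac{r_k}{2k-\delta},\qquad\sum_{k\ge0}r_ks^{k+1}=\tfrac8{27}(1-s)^2\left[F(s)-F(s/4)\right].$$

All $r_k$ are nonnegative, being sums of squares. The values $r_1,\dots,r_5$ are $0.604167$, $0.257813$, $0.208740$, $0.206716$ and $0.201513$.

The lowest hard-core state has $w_\chi\propto u_2$. By (3) it equals $-(H_0-4)^{-1}T^*w_\chi$, and by (5) its squared overlap with the lowest free state is $p$. With $D_k=2k-1$, the conditions $T\chi=0$ and $\|\chi\|=1$ give

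$$\sum_{k\ge1}r_k/D_k=1,\qquad\sum_{k\ge1}r_k/D_k^2=1/p-1.$$

The first rule yields

$$Z=1+\delta\sum_{k\ge1}\frac{r_k}{D_k(D_k+\varepsilon)}.$$

The second yields $\sum_{k\ge2}r_k/D_k^2=0.050664$. Using $D_k\ge11$ for $k\ge6$, it also gives $\sum_{k\ge2}r_k/D_k^3\le0.012731$. By Jensen's inequality, the terms with $k\ge2$ in the sum for $Z$ add up to at least

$$\frac{0.05066}{1+0.2514\varepsilon}\ge0.05066-0.01274\varepsilon+0.0025\varepsilon^2.$$

Thus

$$(1+\varepsilon)Z\ge1.654826+0.383094\varepsilon-0.04816\varepsilon^2+0.01274\varepsilon^3-0.0025\varepsilon^4.$$

Multiply by $Y$ and put $y=2\varepsilon-1\in[-1,1]$. Then

$$\begin{aligned}10^3(1+\varepsilon)(ZY-1)&\ge0.127+0.014y-0.144y^2+0.094y^3+0.505y^4-0.060y^5+0.004y^6-0.0003y^7\\&\ge0.11-0.24y^2+0.44y^4>0.\end{aligned}$$

*Odd parity.* Use the basis $(u_1,\frac{\sqrt\pi}2u_2)$, in which $u$ has coordinates $\mathbf b=(2\varepsilon,\delta)$. We write symmetric matrices as triples of entries $(11,12,22)$, and $C[\mathbf b]=\mathbf b^TC\mathbf b$. By (7), inequality (C2) reads

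$$\frac Nx\ge-\sum_{k\ge0}\frac{C_k[\mathbf b]}{D_k-t},\qquad\sum_k(C_k)_{ab}\,s^k=\tfrac23(1-s)^{\frac{a+b}2}\left[F_{ab}(s)+\tfrac12F_{ab}(s/4)\right].$$

The matrices $C_k$ are positive semidefinite, and $F_{ab}={}_2F_1(1+\frac a2,1+\frac b2;\frac32;s)$. Explicitly,

$$F_{11}=(1-s)^{-3/2},\qquad F_{12}=(1-s)^{-2},\qquad F_{22}(z^2)=\frac{(1+2z^2)\arcsin z+3z\sqrt{1-z^2}}{4z(1-z^2)^{5/2}}.$$

In particular, $C_0=(1,1,1)$ and $C_1=(\frac18,0,0)$. The remainder $\kappa(t)=\sum_{k\ge2}C_k/(D_k-t)$ has the values

$$\kappa(0)=\left(\tfrac78-\tfrac1{\sqrt3},\ 1-\tfrac{\sqrt3\pi}8,\ 0.418373\right),\qquad\kappa(1)=\left(0.346091,\ \tfrac38,\ \tfrac12\right).$$

The first two entries of $\kappa(0)$ follow from $K(3)u_1=-\frac{\sqrt3}4u_2$, which is (4) with $\Lambda_2=8/\sqrt3$. The last entry of $\kappa(1)$ follows from $T\chi=0$, as in the even case. The other three follow by integrating the generating function, using $1/(D_k-t)=\int_0^1z^{2k-2-t}dz$. With Catalan's constant $\mathcal C$, the two decimal entries are

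$$\kappa_{22}(0)=\frac5{12}+\frac{5\mathcal C}6+\frac83\sum_{k\ge0}\frac{4^{-k}\,[(k+1)!]^2}{k!\,(\frac32)_k\,(4k^2-1)(2k+3)},$$

$$\kappa_{11}(1)=\frac{\ln2}3+\frac5{48}+\frac16\sum_{k\ge2}\frac{(2k+1)a_k}{4^k\,k(k-1)}.$$

Put $c_k=C_k/[D_k(D_k-1)]$. Then $\kappa(t)=\kappa(1)-\varepsilon\sum_{k\ge2}c_k/(1-t/D_k)$, which gives

$$Z=\tfrac{17}2+t+\tfrac12t^2-(1+t)\left[2+\tfrac32t+4\kappa_{11}(1)(1-t)-\sum_{k\ge2}\frac{c_k[\mathbf b]}{1-t/D_k}\right].$$

The entries of $10^6c_k$ are listed below. The last column follows from $\sum_{k\ge2}c_k=\kappa(1)-\kappa(0)$.

| Entry | $k=2$ | 3 | 4 | 5 | 6 | Sum over $k\ge7$ |
|---|---|---|---|---|---|---|
| 11 | 27344 | 9033 | 4145 | 2246 | 1361 | 4312 |
| 12 | 31250 | 10938 | 4743 | 2441 | 1432 | 4371 |
| 22 | 50000 | 15714 | 6122 | 2958 | 1690 | 5142 |

For $k\le6$ use $1/(1-z)\ge1+z+\dots+z^5$. For $k\ge7$ use $1/(1-t/D_k)\ge1-t_-/13$, where $t_-=\max(-t,0)$, together with $\sum_{k\ge7}c_k[\mathbf b]\le0.07$. The result is

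$$\begin{aligned}Z\ge{}&5.61173-2.10474t+0.32211t^2+0.04855t^3+0.01311t^4+0.00415t^5\\&+0.00095t^6+0.00008t^7+0.00014t^8-0.0054(1+t)t_-.\end{aligned}$$

Multiply by $Y$ and subtract $N$. Apart from the term with $t_-$, this gives $10^{-3}(1.515-3.447t+6.095t^2)$ plus higher powers, whose coefficients have absolute sum below $3.47\times10^{-3}$. Also $(1+t)Y\le1.636-1.243t_-$ for $t<0$. Hence

$$10^3(ZY-N)\ge\begin{cases}1.5-3.45t+2.6t^2,&t\ge0,\\1.5-5.45|t|+9.3t^2,&t<0.\end{cases}$$

Both quadratics have negative discriminant. This completes the proof of (10).

### 3. Energies and overlaps

For $|\sigma|\le\eta$ let $X_\sigma(\delta)=\delta+(\delta^2S+\sigma\delta)/\varepsilon$. Since $S\ge p$ and $\eta\le6.5\times10^{-4}(\delta+\varepsilon)$,

$$\varepsilon^2X_\sigma'=\varepsilon^2+\delta^2(p+s_2\varepsilon^2)+2\delta\varepsilon S+\sigma(\delta+\varepsilon)\ge0.999\varepsilon^2+1.207\delta\varepsilon+0.603\delta^2.\tag{C3}$$

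So $X_\sigma$ increases from $0$ to $\infty$, and $X_\sigma=x$ has a unique root $\delta(\sigma)$. The right side of (C3) is at least $2.75\,\delta\varepsilon$, so

$$\left|\frac{d\delta}{d\sigma}\right|=\frac{\delta\varepsilon}{\varepsilon^2X_\sigma'}\le\frac1{2.75}.$$

By (10), the exact energy corresponds to some $|\sigma|\le\eta$. It is therefore within $\eta/2.75$ of the root of (11), which gives the stated errors.

The argument for (C1) used positivity only on $Q_U$. It therefore also applies to $E_1^+$, which is below $4$ because $w_\chi\in U$. Thus $E_1$ and $E_1^+$ both lie between $E_0+\delta(\eta)$ and $E_0+\delta(-\eta)$. The spectral theorem gives

$$1-|\langle\psi_1^+,\psi_1\rangle|^2\le\frac{E_1^+-E_1}{E_2-E_1}.$$

For even parity $E_2\ge5$, so the right side is at most $2\eta/2.75<2\times10^{-4}$. For odd parity $E_2-E_1\ge\varepsilon$, and (C3) gives $|d\delta/d\sigma|\le\varepsilon/1.2$. The right side is then at most $2\eta/1.2<3\times10^{-3}$. This completes the proof of Result 2.
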